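\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\iR}{\mathcal{R}_{\mathsf{inv}}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\ock}{\mathsf{ock}}
\newcommand{\shword}{\mathsf{shword}}
\newcommand{\fkd}{\mathfrak{d}}
\newcommand{\PEG}{P_{\mathsf{EG}}}
\newcommand{\bump}{\mathsf{b}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\ins}{\leftarrow}

\begin{document}
\title{A short proof of Marberg's theorems on shifted insertion\\ for primed words}
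\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal Edelman-Greene insertion sends a primed involution word to a pair of
shifted tableaux. Marberg proved that this map is a bijection, that it turns
orthogonal Coxeter-Knuth operators into dual equivalence operators, and that the
fibers of its insertion tableau are the orthogonal Coxeter-Knuth classes. The
difficult step is the passage from unprimed words, where these facts were
already known, to primed words. We carry out this step by induction on the
number of rows. The classical Edelman-Greene theorem takes the place of the
original analysis of intersecting bumping paths.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article gives a shorter proof of the two main theorems in \cite{M}. We
first state the theorems and sketch our argument, and then describe what is taken
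from earlier work.

\subsection{Outline}

Write $s_i=(i,i+1)$ for $i\in\ZZ$, and let $\circ$ be the Demazure product on
the group $S_\ZZ$ generated by these transpositions. An integer sequence
$a=a_1a_2\cdots a_n$ determines involutions
\[ z_0:=1\quad\text{and}\quad z_i:=s_{a_i}\circ z_{i-1}\circ s_{a_i}. \]
It is an \defn{involution word} for $z$ if $z_n=z$ and no shorter sequence has
this property. An index $i$ is then a \defn{commutation} if $s_{a_i}$ commutes
with $z_{i-1}$. Priming the letters at any set of commutations gives a
\defn{primed involution word}. The sets of involution words and primed
involution words for $z$ are denoted $\iR(z)\subseteq\iR^+(z)$.

\defn{Orthogonal Edelman-Greene insertion} assigns shifted tableaux $P(a)$ and
$Q(a)$ to each $a\in\iR^+(z)$, and likewise to each factorization
$a=a^1a^2a^3\cdots$ into weakly increasing, possibly empty words. We recall its
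definition in Section~\ref{def-sect}, together with the operators $\ock_i$ on
words and $\fkd_i$ on standard shifted tableaux.

\begin{theorem}[Marberg \cite{M}]\label{thm1}
For each involution $z\in S_\ZZ$, insertion is a bijection from $\iR^+(z)$
(respectively, from the increasing factorizations of its elements) to the pairs
$(P,Q)$ of shifted tableaux of equal shape such that $P$ is increasing with
unprimed diagonal, $\row(P)\in\iR^+(z)$, and $Q$ is standard (respectively,
semistandard).
\end{theorem}

\begin{theorem}[Marberg \cite{M}]\label{thm2}
If $a$ is a primed involution word and $i\in\ZZ$, then
\[ P(\ock_i(a))=P(a)\quad\text{and}\quad Q(\ock_i(a))=\fkd_i(Q(a)). \]
Two primed involution words have the same tableau $P$ if and only if a sequence
of operators $\ock_i$ carries one to the other.
\end{theorem}

The problem is to locate the primes in the output. Each prime is attached to a
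2-cycle of $z$, and it leaves that cycle only when a letter arrives at the
diagonal. We therefore have to compare the arrivals caused by two three-letter
words that differ by a Coxeter-Knuth move.

Suppose all three letters exceed the entry in box $(1,1)$. We show that their
arrivals are unchanged if we bump the letters through the first row and then
discard that row. This needs proof because shifted insertion can return to the
first row after meeting the diagonal. It holds because the arrivals can be read
from first columns of ordinary Edelman-Greene tableaux. By induction, it remains
to treat the case when a letter arrives in the first row, which is a short
calculation.

\subsection{Earlier work}

The unprimed forms of Theorems~\ref{thm1} and \ref{thm2} are due to Hamaker,
Marberg, and Pawlowski \cite{HMP} and to Marberg \cite{Bump}. They are the
starting point of \cite{M}, and we also quote them, as
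Theorem~\ref{unprimed-thm}. Everything that we need about primed words is proved
below. The primed theorems have been applied to crystals in \cite{MS,MT}. We
know of no proof of Theorem~\ref{thm2} besides the original one.

Attaching primes to 2-cycles and recording their motion by transpositions are
ideas from \cite[\S3.6 and \S\S4.2--4.3]{M}. Lemma~\ref{label-lem} and
Section~\ref{track-sect} are a condensed version of that material.
Lemma~\ref{incr-lem} and our derivation of Theorem~\ref{thm1} also follow
\cite{M}. The new argument is in Sections~\ref{strip-sect} and \ref{ck-sect}. It
replaces \cite[\S\S4.4--4.6]{M}, which classifies the ways that two bumping
paths can meet and the ways that the diagonal can change in consecutive
insertions.

Our induction is modeled on the usual row-by-row proof that Knuth moves
\cite{Knuth} preserve the Schensted tableau. The symmetry between rows and
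columns that we exploit goes back to Schensted \cite{Sch}. Haiman \cite{Haiman}
and, recently, Nakagiri \cite{N} reduce other shifted algorithms to unshifted
ones in a different way, by doubling words and tableaux.

\section{Preliminaries}

This section fixes our conventions for words and tableaux and reviews ordinary
Edelman-Greene insertion. Letters are ordered by $\cdots<1'<1<2'<2<\cdots$, and
both $i'$ and $i$ have \defn{value} $i$.

\subsection{Involution words and their labels}

Let $a\in\iR(z)$ have length $n$. The following facts are immediate from the
definition of the Demazure product. The word $a$ is reduced, and
$z_{i-1}(a_i)<z_{i-1}(a_i+1)$ for all $i$. The index $i$ is a commutation exactly
when $z_{i-1}$ fixes $a_i$ and $a_i+1$. In that case $z_i=z_{i-1}s_{a_i}$, and
otherwise $z_i=s_{a_i}z_{i-1}s_{a_i}$. The set $\iR(z)$ is closed under
\defn{swaps} $XY\leftrightarrow YX$ with $|X-Y|>1$, under \defn{braid moves}
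$XYX\leftrightarrow YXY$ with $|X-Y|=1$, and under replacing a prefix by another
involution word for the same element.

Let $\cyc(z)$ be the set of 2-cycles of $z$, viewed as unordered pairs, and put
\[ \gamma_i:=s_{a_n}\cdots s_{a_{i+1}}(\{a_i,a_i+1\}). \]
The \defn{label} of the $i$th letter of $a$ is $\gamma_i$ if
$\gamma_i\in\cyc(z)$, and is \defn{null} otherwise. Replacing a prefix does not
affect the labels of later letters.

\begin{lemma}\label{label-lem}
Labels have the following properties.
\begin{enumerate}
\item[(a)] The non-null labels occur exactly at the commutations, and each
2-cycle of $z$ occurs once.
\item[(b)] A swap or braid move reverses the order of the labels involved and
fixes all other labels.
\item[(c)] In a factor $XYX$, the middle label and at least one outer label are
null.
\end{enumerate}
\end{lemma}

\begin{proof}
The 2-cycles of $z_i$ are the images under $s_{a_i}$ of those of $z_{i-1}$,
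together with $\{a_i,a_i+1\}$ if $i$ is a commutation. Hence $\cyc(z)$ consists
of the pairs $\gamma_i$ indexed by commutations. This gives (a), since the pairs
$\gamma_1,\dots,\gamma_n$ of a reduced word are distinct. Part (b) holds for the
pairs $\gamma_i$ by direct computation.

In (c) the three pairs lie in one 3-element set, so at most one is a 2-cycle.
Let $m=\min(X,Y)$ and let $y$ be the involution of the preceding prefix. Both
$X$ and $Y$ can follow this prefix, so $y(m)<y(m+1)<y(m+2)$. If the middle
letter were the only commutation, then $y$ would fix $m$ and $m+2$. It would
then also fix $m+1$, making the first letter a commutation.
\end{proof}

\subsection{Tableaux}

A \defn{shifted tableau} $T$ of strict partition shape $\lambda$ has a letter
$T_{ij}$ in each box $(i,j)$ with $i\geq1$ and $i\le j<i+\lambda_i$. Rows are
numbered from the bottom. We call $T$ \defn{increasing} if its rows and columns
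strictly increase, and \defn{standard} if in addition its values are
$1,2,\dots,n$, each used once. It is \defn{semistandard} if its entries are
positive, its rows and columns weakly increase, no row repeats a primed letter,
and no column repeats an unprimed letter. Primes are allowed on the diagonal.

The word $\row(T)$ reads the rows from left to right, top row first. The word
$\col(T)$ reads the columns downward, leftmost column first. Suppose $T$ is
increasing and unprimed. Two boxes that these words list in opposite orders have
entries differing by at least $2$. Thus the two words are related by swaps, and
this remains true if some boxes are omitted.

\begin{lemma}\label{incr-lem}
If $T$ is an increasing shifted tableau and $\row(T)\in\iR^+(z)$, then $T$ is
still increasing after its primes are removed.
\end{lemma}

\begin{proof}
Values increase along rows because involution words are reduced. Suppose
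$T_{ij}=x$ and $T_{i-1,j}=x'$, with $i$ maximal and then $j$ minimal. If
$T_{i,j+1}\le x+1$ then $T_{i-1,j+1}=(x+1)'$, but $x+1$ cannot be a commutation
directly after the commutation $x$. So among the letters between $x$ and $x'$ in
$\row(T)$, only $T_{i-1,j-1}$ can fail to commute with $x$, and reducedness
forces its value to be $x-1$. This leaves no possible value for $T_{i,j-1}$, so
$j=i$. All letters before $T_{ii}$ have value at least $x+2$, so $T_{ii}$ is a
commutation. Swaps now produce a factor $x(x-1)x$ that contradicts
Lemma~\ref{label-lem}(c).
\end{proof}

\subsection{Edelman-Greene insertion}\label{eg-sect}

The \defn{Coxeter-Knuth moves} are the braid moves together with
$ACB\leftrightarrow CAB$ and $BCA\leftrightarrow BAC$ for $A<B<C$. Write
$\equiv$ for the equivalence that they generate on reduced words.

A letter $u$ \defn{enters} an increasing row or column by the following rules,
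in which only values are compared.
\begin{enumerate}
\item[(E1)] If no entry exceeds $u$, then $u$ is placed at the end.
\item[(E2)] Otherwise, if $u$ is not present, then $u$ replaces the least larger
entry $M$, and $M$ is passed on.
\item[(E3)] If $u$ and $u+1$ are both present, then these two entries exchange
primes. The letter $u+1$ is passed on, primed if the entering letter was primed.
\end{enumerate}
No other case will occur. For an unprimed row, (E2) and (E3) correspond to the
equivalences
\begin{equation}\label{step-eq}
\rho\,M\,\sigma\cdot u\equiv M\cdot\rho\,u\,\sigma
\quad\text{and}\quad
\rho\,u\,(u+1)\,\sigma\cdot u\equiv(u+1)\cdot\rho\,u\,(u+1)\,\sigma,
\end{equation}
and for a column they correspond to the reversed equivalences. The first uses
only swaps and the second uses swaps and one braid move. By
Lemma~\ref{label-lem}(b), \emph{labels move in these steps just as primes do}.

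The letter passed on is always the least entry greater than $u$. It follows that
if two letters enter a row in succession and both pass on letters, then the
latter are in the same relative order as the former.

The unshifted tableau $\PEG(a)$ of a reduced word $a$ is built by letting each
letter in turn enter the first row, with every letter that is passed on entering
the next row.

\begin{theorem}[{\cite[Thm.~6.24 and Cor.~7.22]{EG}}]\label{eg-thm}
The tableau $\PEG(a)$ is the unique increasing unshifted tableau whose row word
is equivalent to $a$ under $\equiv$. Reversing $a$ transposes $\PEG(a)$.
\end{theorem}

Thus $\PEG(a)$ is also obtained by column-inserting the letters of $a$ from
right to left. If $av\in\iR(z)$, then we label $\PEG(a)$ using the word
$\row(\PEG(a))v$. Either construction carries the labels to these positions.

Suppose $T$ is an increasing unprimed shifted tableau and $\row(T)$ is reduced.
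Then $\PEG(\row(T))$ is $T$ with its rows left-justified. Write the first row of
$T$ as $pR$, where $p=T_{11}$, and let $T\up$ consist of the other rows. Then
\begin{equation}\label{corner-eq}
\row(T)\equiv p\cdot\row(T\up)\cdot R.
\end{equation}
Indeed, left-justifying $T\up$ above $R$ gives an increasing tableau, and
column-inserting $p$ into it just pushes $R$ one step to the right.

\section{Shifted Edelman-Greene insertion}\label{def-sect}

Here we recall the algorithm and the operators from \cite{M}, and then list the
known results about unprimed words.

\subsection{Definitions}

We say that a letter $u$ \defn{arrives} in row $k$ if, during an insertion, it
is the first letter to enter a row that has no entry of smaller value.

\begin{definition}\label{ins-def}
Let $T$ be a shifted tableau with unprimed diagonal. To form $T\ins x$, let $x$
enter the first row and apply (E1)--(E3) in successive rows, until the process
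stops or a letter $u$ arrives in some row $k$. In the second event, proceed as
follows.
\begin{itemize}
\item If row $k$ is empty, put the value of $u$ in box $(k,k)$ and stop.
\item If the value of $u$ is less than $T_{kk}$, put it in box $(k,k)$. Pass on
the old entry, primed if $u$ was primed.\footnote{The statement of this step in
\cite[\S3.1]{M} adds $1$ to the old entry. We follow the examples and proofs
there, which do not.}
\item If the value of $u$ equals $T_{kk}$, apply (E3).
\end{itemize}
The letter passed on enters column $k+1$, and (E1)--(E3) are then applied in
successive columns.

For a word $w$, write $T\ins w$ for the result of inserting its letters in
order. Set $P(a):=\emptyset\ins a$. The tableau $Q(a)$ has $i$ or $i'$ in the
box created by $a_i$. The entry is $i'$ if the box was added to a column, or if
a primed letter arrived in an empty row. For a factorization of $a$, replace
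each value $i$ in $Q(a)$ by the index of the factor containing $a_i$.
\end{definition}

\subsection{Coxeter-Knuth and dual equivalence operators}

Let $a$ be a primed involution word of length $n$. The operator $\ock_{-1}$
toggles the prime on $a_1$, and $\ock_0$ exchanges the values of $a_1$ and $a_2$
while leaving the primes in place. For $i\geq1$, the operator $\ock_i$ applies
to $a_ia_{i+1}a_{i+2}$ whichever of
\[ ACB\leftrightarrow CAB,\quad BCA\leftrightarrow BAC,\quad
XYX\leftrightarrow YXY,\quad X'YX\leftrightarrow YXY' \]
is possible, and otherwise does nothing. Here $A$, $B$, $C$ are possibly primed
letters with increasing values, and $X$, $Y$ are integers with $|X-Y|=1$. By
Lemma~\ref{label-lem}, each $\ock_i$ is an involution of $\iR^+(z)$. For
$i\geq1$ it commutes with removing primes and preserves the set of labels of the
primed letters.

Let $Q$ be a standard shifted tableau with $n$ boxes, and let $\square_j$ be the
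box with value $j$. Form $\shword(Q)$ by listing, for $k=n,\dots,2,1$, the values
of the primed entries going up column $k$ and then the unprimed entries going
along row $k$. This word does not depend on the diagonal primes. A
\defn{descent} of $Q$ is a number $i$ that comes after $i+1$ in $\shword(Q)$.

The operators $\fkd_{-1}$ and $\fkd_0$ toggle the primes in $\square_1$ and
$\square_2$, respectively. For $i\geq1$, the operator $\fkd_i$ fixes $Q$ if
$i+1$ lies between $i$ and $i+2$ in $\shword(Q)$. Otherwise the outer two of
these three numbers are $j$ and $j+1$ for some $j$, and $\fkd_i$ acts as follows.
\begin{itemize}
\item If $\square_j$ and $\square_{j+1}$ share a row or column, toggle the prime
in each of them that is off the diagonal. If not, exchange their values and
leave the primes in place.
\item In addition, if $\square_i$ and $\square_{i+2}$ are both diagonal,
exchange their primes.\footnote{In \cite[\S3.5]{M} this exchange is part of an
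auxiliary operator. The definitions agree because, when $\square_{m-1}$ and
$\square_{m+1}$ are diagonal, neither $m-2$ nor $m+2$ lies between two of
$m-1,m,m+1$ in $\shword(Q)$.}
\end{itemize}
When $\square_i$ and $\square_{i+2}$ are both diagonal, $i+1$ is never the middle
number and $\fkd_i$ toggles the prime in $\square_{i+1}$. For $i\geq0$ the
operator $\fkd_i$ commutes with removing diagonal primes. Both $\ock_i$ and
$\fkd_i$ act as the identity unless $-1\le i\le n-2$.

\subsection{The unprimed case}

\begin{theorem}\label{unprimed-thm}
The following statements hold for unprimed words.
\begin{enumerate}
\item[(a)] \cite[Rem.~3.25]{Bump} Suppose $T$ is increasing and $\row(T)x$ is an
involution word. Each step in forming $T\ins x$ yields an increasing shifted
tableau. A row or column that contains the entering letter $u$ also contains
$u+1$. If $u=T_{kk}$ arrives in row $k$, then $T_{k+1,k+1}=u+2$.
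\item[(b)] \cite[Thm.~5.19]{HMP} Insertion is a bijection from $\iR(z)$ to the
pairs $(P,Q)$ of equal shape with $P$ increasing, $\row(P)\in\iR(z)$, and $Q$
standard with unprimed diagonal.
\item[(c)] \cite[Thms.~3.31 and 5.11]{Bump} Two involution words have the same
tableau $P$ if and only if they are connected by the operators $\ock_i$ with
$i\geq0$. For these $i$ one has $Q(\ock_i(a))=\fkd_i(Q(a))$.
\item[(d)] \cite[Prop.~2.24]{HKPWZZ} The descents of $Q(a)$ are the indices $i$
with $a_i>a_{i+1}$.
\end{enumerate}
\end{theorem}

\section{Proofs of the two main theorems}

Fix an involution $z$. In this section words are unprimed unless written as
$\hat a$, and $T$, $U$, $V$ denote increasing unprimed shifted tableaux.
Whenever we insert a word $w$ into $T$, it is understood that
$\row(T)wv\in\iR(z)$ for some given word $v$. This involution word supplies the
labels of $T$ and $w$, and $\row(T\ins w)v$ supplies those of $T\ins w$.

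\subsection{Tracking labels across the diagonal}\label{track-sect}

Let $d_k$ and $\delta_k$ be the entry and label in box $(k,k)$ of $T$. This
label is not null, since all earlier letters of $\row(T)$ are at least $d_k+2$.
If the box is absent, set $d_k:=\infty$ and $\delta_k:=*_k$. Here $*_k$ is a new
symbol, which will stand for box $(k,k)$ of the recording tableau.

\begin{lemma}\label{one-lem}
If $\row(T)xv\in\iR(z)$ then $\row(T\ins x)v\in\iR(z)$. In each step that
involves no diagonal box, labels move as primes do. Diagonal boxes are involved
only when a letter $u$, say with label $\alpha$, arrives in some row $k$. Then
$u$ becomes the entry in box $(k,k)$, and the following holds.
\begin{enumerate}
\item[(a)] If $u\le d_k-2$, then $\alpha$ is not null and becomes the label of
$(k,k)$. If $d_k$ is finite, it is passed on with label $\delta_k$.
\item[(b)] If $u=d_k-1$, then $\alpha$ is null, box $(k,k)$ keeps its label, and
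$d_k$ is passed on with null label.
\item[(c)] If $u=d_k$, then this step and the next one together exchange the
labels $\delta_k$ and $\delta_{k+1}$. The entering letter, box $(k,k+1)$, and
the letter passed to column $k+2$ have null labels.
\end{enumerate}
\end{lemma}

\begin{proof}
When a letter is about to enter a row, place it just after that row in the row
word of the current tableau. When it is about to enter a column, place it just
before that column in the column word. Append $v$ in both cases. Away from the
diagonal these words change by \eqref{step-eq} or its reverse, and the last one
is $\row(T\ins x)v$ up to swaps.

Suppose $u$ arrives in row $k$, and put $d=d_k$. If $d=\infty$, then $u$ is the
first letter of our word and the word does not change, which gives (a). Let $d$
be finite. The entries above row $k$ are at least $d+2$, those left of column
$k$ are at most $u-2$, and those below box $(k,k)$ are less than $u$.

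If $u<d$, then swaps turn the words before and after this step into $d\,u\,Z$
and $u\,d\,Z$, where $Z$ lists the remaining boxes by rows and then $v$. For
$u\le d-2$ these differ by one more swap, which gives (a). For $u=d-1$, both
$du$ and $ud$ are involution words for $(u,u+2)$ whose only commutation comes
first, which gives (b).

If $u=d$, then boxes $(k,k+1)$ and $(k+1,k+1)$ contain $d+1$ and $d+2$. Swaps
turn the word before this step and the word after the next step into
\[ (d+2)\,d\,(d+1)\,d\,Z\quad\text{and}\quad d\,(d+2)\,(d+1)\,(d+2)\,Z. \]
In each, the first two letters are the diagonal entries and the fourth is the
moving letter. Both prefixes are involution words for $(d,d+3)(d+1,d+2)$, with
labels $\{d,d+3\}$, $\{d+1,d+2\}$, null, null. This gives (c).

Finally, by induction on $j$, the letter entering column $j>k$ is at most the
entry in box $(k,j)$ if that box is present. The inequality is strict for
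$j=k+1$ unless $u=d$. Hence no further step involves a diagonal box.
\end{proof}

We call $(k,u,\alpha)$ the \defn{arrival} of the insertion. By the lemma, it
determines the new labeled diagonal from the old one. Define
\[ \Omega:=\cyc(z)\sqcup\{*_1,*_2,\dots\}\quad\text{and}\quad
\Delta(T):=\{\delta_1,\delta_2,\dots\}\subseteq\Omega. \]
The \defn{transposition} of the insertion is the permutation
$t:=(\alpha\ \delta_k)$ of $\Omega$ in case (a). In all other cases, including
when there is no arrival, set $t:=1$. Then
\begin{equation}\label{t-eq}
\Delta(T\ins x)=t(\Delta(T)),\text{ and $t$ is determined by the two sets }
\Delta(T)\text{ and }\Delta(T\ins x).
\end{equation}
If the letters of $w$ have transpositions $t_1,\dots,t_m$, then
$t_m\cdots t_1$ restricts to a bijection
\[ \pi(T,w):\Omega\setminus\Delta(T)\to\Omega\setminus\Delta(T\ins w). \]

\begin{corollary}\label{prime-cor}
Let $\hat a\in\iR^+(z)$ have unprimed form $a$. Let $L$ be the image under
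$\pi(\emptyset,a)$ of the set of labels of its primed letters. Then $P(\hat a)$
is formed from $P(a)$ by priming the entries with labels in $L$, and $Q(\hat a)$
is formed from $Q(a)$ by priming the boxes $(k,k)$ with $*_k\in L$.
\end{corollary}

\begin{proof}
Values move in the same way for $\hat a$ and $a$. At each stage, mark the labels
of the primed letters, and mark $*_k$ if box $(k,k)$ of the recording tableau is
primed. Compare Definition~\ref{ins-def} with Lemma~\ref{one-lem}. By induction,
no primed letter ever has a null label or lies on the diagonal of the insertion
tableau. So no primes are involved in cases (b) and (c), and the marks change
only in case (a). There $\delta_k$ is unmarked and takes over the mark of
$\alpha$, if any.
\end{proof}

\begin{remark}\label{slide-rmk}
Suppose a letter $X$ enters a column that is empty or has bottom entry at least
$X$. While the entering letter equals the bottom entry, (E3) raises it by one.
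After that, each bottom entry is pushed into the next column. So only the first
row changes, and it gains the least integer $e\geq X$ that it did not contain.
We need two instances of this.
\begin{enumerate}
\item[(a)] Inserting $x<d_1$ just puts $x$ at the front of the first row.
\item[(b)] Inserting $x=d_1$ just adds to the first row its least missing
integer $e>x$.
\end{enumerate}
In both cases the off-diagonal entries of $T$ keep their labels. For (b) this
uses the following fact: if a row begins $c,c+1,\dots,c+r$, then all of these
letters but the first have null labels. Indeed, for $s\geq1$, the involution of
the prefix ending just before the letter $c+s$ has the 2-cycle $\{c,c+s\}$.
\end{remark}

\subsection{Removing the first row}\label{strip-sect}

Our first lemma reads an arrival from ordinary Edelman-Greene tableaux.

\begin{lemma}\label{column-lem}
Let $y$ be a letter and let $wy$ be a decreasing word of length one or two. Let
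$F$ and $F^+$ be the labeled first columns of $\PEG(\row(V)w)$ and
$\PEG(\row(V)wy)$. Inserting $y$ into $V\ins w$ has an arrival $(k,u,\alpha)$ if
and only if $F^+$ has an entry $e$ that is not in $F$. In this case $u$ is the
least integer with $\{u,u+1,\dots,e\}\subseteq F^+$, and $k$ is its position in
$F^+$. The label $\alpha$ is that of $e$ in $F^+$ if $u=e$, and is null
otherwise.
\end{lemma}

\begin{proof}
We first show that $y$ has the same arrival in $V\ins w$ as it has under
ordinary insertion into $\PEG(\row(V)w)$. If $w$ is empty or has no arrival,
then these tableaux have the same labeled rows. Otherwise let
$w=x_1<x_2<\dots<x_k$ be the letters entering rows $1,2,\dots,k$, with $x_k$
arriving. The later steps of both algorithms involve only letters that are at
least $x_k$. So in both tableaux row $k$ begins with $x_k$, while each row $i<k$
contains $x_i$ and has the same labeled entries up to $x_i$. A letter less than
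$x_i$ that enters such a row either arrives in both tableaux, or passes on the
same labeled letter in both. That letter is at most $x_i<x_{i+1}$. As $y<x_1$,
the two arrivals occur by row $k$ and coincide.

Now consider the ordinary insertion of $y$. Without an arrival, the first column
is unchanged. Suppose $u$ arrives in row $k$. Then $u-1\notin F$, because if
$k>1$ the letter entering row $k-1$ lies strictly between that row's first entry
and $u$. From row $k$ on, each entering letter is at most the first entry of its
row. As in Remark~\ref{slide-rmk}, the first column gains the least integer
$e\geq u$ missing from $F$. If $e=u$, then $u$ is placed there with its label.
If $e>u$, then $u$ equals the first entry of row $k$, and $\alpha$ is null by
Lemma~\ref{one-lem}(c).
\end{proof}

For the rest of this subsection, $T$ is nonempty with first row $pR$, where
$p=d_1$. We keep the numbering $2,3,\dots$ for the rows and columns of $T\up$.
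Suppose all letters of $w$ exceed $p$. Let them enter the single row $R$ in
order, and write $R^w$ for the resulting row and $\bump(w)$ for the word of
letters passed on. Then
\[ \row(T)\,w\,v\equiv\row(T\up)\,\bump(w)\,pR^w\,v, \]
and the right side supplies the labels for inserting $\bump(w)$ into $T\up$.

The tableaux $(T\ins x)\up$ and $T\up\ins\bump(x)$ may differ. For example, if
$T$ has rows $15$ and $7$, then $T\ins3$ has rows $137$ and $5$, while
$T\up\ins\bump(3)$ is the row $57$. However, the following always holds.

\begin{lemma}\label{first-lem}
If $x>p$ then $\row(T\ins x)\equiv p\cdot\row(T\up\ins\bump(x))\cdot R^x$.
\end{lemma}

\begin{proof}
After its first step, the insertion $T\ins x$ agrees with $T\up\ins\bump(x)$
until some letter $X$ enters a column $j$ that is empty or whose entry in row
$1$ is at least $X$. If this never happens, then the lemma is \eqref{corner-eq}
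for $T\ins x$.

Otherwise, write $R^x=\rho\sigma$ and write the second row at that moment as
$\mu\nu$, where $\rho$ and $\mu$ occupy columns $2,\dots,j-1$. By
Remark~\ref{slide-rmk}, the first insertion ends by adding to $R^x$ its least
missing integer $e\geq X$. Call the resulting row $S$. The second insertion ends
by changing $\mu\nu$ to $\mu X\nu$.

Let the letters of $\rho\sigma$ enter the single row $\mu X\nu$. Since the
columns of our tableau increase, each letter passes on the entry that stood
directly above it, if there was one. The initial letters $X,X+1,\dots,e-1$ of
$\sigma$, which stood below $X+1,\dots,e$, do so by (E3). The others do so by
(E2). The final row is $S$, so $\mu X\nu\cdot R^x\equiv\mu\nu\cdot S$. The lemma
again follows from \eqref{corner-eq}.
\end{proof}

\begin{proposition}\label{strip-prop}
Suppose $w$ consists of a letter $x$ followed by a decreasing word of length at
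most two, and all letters of $w$ exceed $p$. In $T\ins w$, each letter has the
same arrival as the letter that it contributes to $\bump(w)$ has in
$T\up\ins\bump(w)$. A letter that contributes nothing has no arrival.
\end{proposition}

\begin{proof}
This is clear for $x$. Put $U=T\up\ins\bump(x)$. For each prefix $xc$ of $w$,
write $\bump(xc)=\bump(x)\tilde c$. The word $\tilde c$ is decreasing, and
Lemma~\ref{first-lem} gives
\[ \row(T\ins x)\,c\equiv p\cdot\row(U)\,\tilde c\cdot R^{xc}. \]
Let $q$ be the first letter of $R^{xc}$. It exceeds $p$. It is less than every
letter of $\row(T\up)\bump(xc)$, and hence of $\row(U)\tilde c$.

Compute the first column of $\PEG$ for the right side by inserting its letters
from right to left. The letters of $R^{xc}$ leave only $q$ in this column. The
letters of $\row(U)\tilde c$ then build their own first column above $q$.
Finally $p$ replaces $q$. Therefore the first column of
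$\PEG(\row(T\ins x)c)$ consists of $p$ followed by the first column of
$\PEG(\row(U)\tilde c)$, whose entries are at least $p+2$. The labels agree as
well, since swaps move $p$ past $\row(U)\tilde c$. Now apply
Lemma~\ref{column-lem} with $V=T\ins x$ and with $V=U$.
\end{proof}

\subsection{The effect of a Coxeter-Knuth move}\label{ck-sect}

Suppose $w$ and $\bar w$ are three-letter words related by a Coxeter-Knuth move.
By Theorem~\ref{unprimed-thm}(b), any $T$ under consideration is the insertion
tableau of an involution word. Theorem~\ref{unprimed-thm}(c) therefore gives
\begin{equation}\label{end-eq}
T\ins w=T\ins\bar w,\quad\text{and so}\quad\Delta(T\ins w)=\Delta(T\ins\bar w).
\end{equation}
Two new rows $k$ and $k+1$ appear exactly when the added boxes are $(k,k)$,
$(k,k+1)$, and $(k+1,k+1)$, in this order.

\begin{proposition}\label{key-prop}
We have $\pi(T,\bar w)=\pi(T,w)$, unless two new rows $k$ and $k+1$ appear, in
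which case $\pi(T,\bar w)=(*_k\ {*_{k+1}})\,\pi(T,w)$.
\end{proposition}

\begin{proof}
We may assume that $w$ is $ACB$, $BCA$, or $A(A+1)A$, where $A<B<C$. Put $p=d_1$,
so that $p=\infty$ if $T$ is empty. We use induction on the number of rows of
$T$.

\medskip\noindent\emph{Case 1: $A>p$.}
Applying Theorem~\ref{eg-thm} to $Rw\equiv R\bar w$ gives $R^w=R^{\bar w}$ and
$\bump(w)\equiv\bump(\bar w)$. If the last two words have length three, then
they have different descents and so differ by a Coxeter-Knuth move. Otherwise
they are equal and too short to create two rows.

Proposition~\ref{strip-prop} applies to $w$ and to the first two letters of
$\bar w$. So these five letters have the same transpositions over $T$ as their
contributions have over $T\up$, where an empty contribution counts as $1$. In
particular, using \eqref{end-eq} for both $T$ and $T\up$,
\[ \Delta(T\ins\bar w)=\Delta(T\ins w)
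=\{\delta_1\}\sqcup\Delta(T\up\ins\bump(w))
=\{\delta_1\}\sqcup\Delta(T\up\ins\bump(\bar w)). \]
By \eqref{t-eq}, the transpositions also agree for the last letter of $\bar w$.
The claim now follows from the inductive hypothesis for $T\up$.

\medskip
From now on $A\le p$. Then each $A$ in $w$ arrives in the first row, so two new
rows can appear only if $T$ is empty and $w=ACB$.

\medskip\noindent\emph{Case 2: $w=BCA$, or $w=ACB$ with $C>p$.}
Let $V=T\ins B$ in the first situation and $V=T$ in the second. Then $c:=V_{11}$
satisfies $A\le c<C$. We claim that the transpositions $t_A$ and $t_C$ do not
depend on the order in which $A$ and $C$ are inserted into $V$. This holds for
$t_A$ because inserting $C$ does not affect box $(1,1)$ or its label.

For $t_C$, we use Remark~\ref{slide-rmk}. It shows that $C$ passes on the same
labeled letter, if any, from the first rows of $V$ and $V\ins A$, except perhaps
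when $A=c$ and $C$ is the added integer $e$. In that event the first row of
$V\ins A$ begins $c,c+1,\dots,C,C+1$. Both insertions then pass on $C+1$, with
the label of either the entry $C+1$ or the inserted letter $C$. The first label
is null by the last fact in Remark~\ref{slide-rmk}. So is the second, because
after $C$ enters the first row of $V$, that row begins $c,c+1,\dots,C$.

Above the first row, $V$ and $V\ins A$ agree, apart from the label of $(2,2)$
when $A=c$. This label is irrelevant, since then $C\geq c+2=V_{22}$ and any
arrival is above row $2$. The claim follows.

When $C$ is inserted first, $t_C$ fixes the labels of $A$ and of box $(1,1)$.
Hence $t_A$ and $t_C$ commute. The transposition of $B$ is also the same for $w$
and $\bar w$. This is obvious if $B$ comes first, and follows from \eqref{t-eq}
and \eqref{end-eq} if $B$ comes last. Thus $\pi(T,w)=\pi(T,\bar w)$.

\medskip\noindent\emph{Case 3: $w=ACB$ with $C\le p$, or $w=A(A+1)A$.}
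For the second word $A\geq p-2$. Otherwise swaps would move $A(A+1)A$ to the
front, and it is not an involution word. Note that $d_2\geq p+2$. If $w$ or
$\bar w$ begins with $p$, then $T_{12}=p+1$ and $d_2=p+2$.

All arrivals are now in the first two rows. Remark~\ref{slide-rmk} describes the
effect of an arrival in row $1$, and the steps after an arrival in row $2$ leave
the first two columns alone. The tables list the arrivals, with $[u]_k$ meaning
that $u$ arrives in row $k$, and the transpositions $t_1,t_2,t_3$ given by
Lemma~\ref{one-lem}. Here $\alpha$ is the label of the first letter of $w$, and
$\kappa$ is the label of $C$.
{\small
\[
\begin{array}{l|ll|ll}
&\multicolumn{2}{c|}{w=ACB}&\multicolumn{2}{c}{\bar w=CAB}\\ \hline
T=\emptyset
&[A]_1,\text{none},[C]_2&(\alpha\ \delta_1),1,(\kappa\ \delta_2)
&[C]_1,[A]_1,[C]_2&(\kappa\ \delta_1),(\alpha\ \kappa),(\kappa\ \delta_2)\\
C\le p-2<\infty
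&[A]_1,[p]_2,[C]_2&(\alpha\ \delta_1),(\delta_1\ \delta_2),(\kappa\ \delta_1)
&[C]_1,[A]_1,[C]_2&(\kappa\ \delta_1),(\alpha\ \kappa),(\kappa\ \delta_2)\\
C=p-1
&[A]_1,[p]_2,[C]_2&(\alpha\ \delta_1),(\delta_1\ \delta_2),1
&[C]_1,[A]_1,[C]_2&1,(\alpha\ \delta_1),(\delta_1\ \delta_2)\\
C=p
&[A]_1,[p+1]_2,[C]_2&(\alpha\ \delta_1),1,1
&[C]_1,[A]_1,[C]_2&1,(\alpha\ \delta_2),(\delta_2\ \delta_1)
\end{array}
\]
\[
\begin{array}{l|ll|ll}
&\multicolumn{2}{c|}{w=A(A+1)A}&\multicolumn{2}{c}{\bar w=(A+1)A(A+1)}\\ \hline
A=p-2
&[A]_1,[p]_2,[A]_1&(\alpha\ \delta_1),(\delta_1\ \delta_2),1
&[A+1]_1,[A]_1,[p]_2&1,1,(\alpha\ \delta_2)\\
A=p-1
&[A]_1,[p+1]_2,[A]_1&1,1,1
&[p]_1,[A]_1,[p+1]_2&1,1,1\\
A=p
&[A]_1,[p+2]_2,[A]_1&1,1,1
&[p+2]_2,[A]_1,[p+2]_2&1,1,1
\end{array}
\]}%
The only elements of $\Omega\setminus\Delta(T)$ that can move are $\alpha$ and
$\kappa$. In the first line, $w$ sends them to $*_1$ and $*_2$, while $\bar w$
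sends them to $*_2$ and $*_1$. In the second line, both words send them to
$\delta_2$ and $\delta_1$. In the next three lines only $\alpha$ moves, and both
words send it to $\delta_2$, $\delta_1$, and $\delta_2$, respectively. In the
last two lines nothing moves.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $a\in\iR(z)$ and suppose $P(a)$ has $\ell$ rows. The ways of priming $a$
correspond to the subsets of $\cyc(z)$. The bijection $\pi(\emptyset,a)$ sends
$\cyc(z)$ to the set consisting of $*_1,\dots,*_\ell$ and the non-null labels of
the off-diagonal boxes of $P(a)$. By Corollary~\ref{prime-cor}, insertion
therefore matches the primings of $a$ bijectively with the ways of priming
off-diagonal commutations in $P(a)$ and diagonal boxes in $Q(a)$. By
Lemma~\ref{incr-lem} and Theorem~\ref{unprimed-thm}(b), each pair $(P,Q)$ in the
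statement with $Q$ standard arises in this way from exactly one $a$.

An increasing factorization of $\hat a$ amounts to a sequence of positive
integers $i_1\le\dots\le i_n$ that increases strictly at each descent of
$\hat a$. By the usual standardization, a semistandard shifted tableau amounts
to a standard one together with such a sequence for its descents. The word
$\hat a$ has the same descents as $a$, and $Q(\hat a)$ has the same descents as
$Q(a)$. So the semistandard case follows from Theorem~\ref{unprimed-thm}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\hat a$ have length $n$ and unprimed form $a$. The prime on the first letter
affects only box $(1,1)$ of $Q(\hat a)$, which settles $i=-1$. Suppose the first
two letters have values $X<Y$ in some order. They insert to the row $XY$, with
$Y$ primed exactly when the second letter is primed, and box $(1,2)$ of
$Q(\hat a)$ is primed exactly when $Y$ comes first. This settles $i=0$.

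Let $1\le i\le n-2$. If $\ock_i$ fixes $a$, then it fixes $\hat a$, and $\fkd_i$
fixes $Q(a)$. So $\square_i$ and $\square_{i+2}$ are not both diagonal, and
$\fkd_i$ also fixes $Q(\hat a)$. Otherwise write $a=cwv$ and $\ock_i(a)=c\bar wv$,
where $c$ has length $i-1$ and $w$ has length three. With $T=P(c)$ we have
\[ \pi(\emptyset,a)=\pi(T\ins w,v)\,\pi(T,w)\,\pi(\emptyset,c). \]
Replacing $w$ by $\bar w$ changes neither outer factor. If $\square_i=(k,k)$ and
$\square_{i+2}=(k+1,k+1)$, then the left factor fixes $*_k$ and $*_{k+1}$, so
Proposition~\ref{key-prop} gives
$\pi(\emptyset,\ock_i(a))=(*_k\ {*_{k+1}})\,\pi(\emptyset,a)$. In every other
case it gives $\pi(\emptyset,\ock_i(a))=\pi(\emptyset,a)$. This matches the way
that $\fkd_i$ acts on diagonal primes. Since $\ock_i$ preserves the set of labels
of primed letters, both identities follow from Corollary~\ref{prime-cor} and
Theorem~\ref{unprimed-thm}(c).

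It remains to connect two words with the same tableau $P$. Filling a shifted
shape with distinct even numbers in increasing fashion gives a tableau whose row
word is an involution word. So by Theorem~\ref{unprimed-thm}(b,c), the operators
$\fkd_i$ with $i\geq0$ connect all standard tableaux of a given shape with
unprimed diagonal. By Theorem~\ref{thm1} and the identities just proved, it now
suffices to show that the operators $\fkd_i$ can clear all diagonal primes from
any standard tableau.

We use induction on the number $n$ of boxes, applying $\fkd_{-1}$ when $n=1$. The
operators with $i\le n-3$ act on the subtableau of values less than $n$. It is
therefore enough to reach a tableau in which $n'$ is not a diagonal entry.
Suppose $n'$ is in box $(k,k)$. If the shape has another removable box, then the
operators with $i\geq0$ can move the value $n$ there. If not, the shape is
$(k,\dots,2,1)$. By induction we can then arrange for box $(k-1,k-1)$ to contain
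the unprimed entry $n-2$, and applying $\fkd_{n-2}$ removes the prime from $n'$.
\end{proof}

\end{document}
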